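\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two Garside shadows via meets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Przytycki and Yau that the cone type parts and the Shi parts of a Coxeter group have smallest elements, which in each case form a Garside shadow. For cone type parts we use only the existence of meets in the weak order and the folding of a geodesic along a wall.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. In its \emph{Cayley graph} $X^1$, on which $W$ acts from the left, $g$ is adjacent to $gs$ for $s\in S$. We write $d$ for the path metric and put $\ell(g)=d(\id,g)$. A \emph{reflection} is a conjugate $r$ of a generator, and its \emph{wall} $\W_r$ consists of the midpoints of the edges flipped by $r$. The complement of a wall has two components, its \emph{half-spaces}. A geodesic crosses exactly the walls separating its endpoints, once each \cite[Ch~2]{Ron}.

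Let $N(g)$ be the set of walls separating $g$ from $\id$. The \emph{weak order} is defined by setting $g\preceq h$ if $N(g)\subseteq N(h)$. Any $g,h\in W$ have a greatest lower bound, their \emph{meet} $g\wedge h$ \cite[Thm~3.2.1]{BB}. Their least upper bound, when there is one, is their \emph{join}. The \emph{suffixes} of $h$ are the elements $g^{-1}h$ with $g\preceq h$. A \emph{Garside shadow} is a subset of $W$ that contains $S$ and is closed under suffixes and existing joins.

\medskip

\noindent\textbf{Cone type parts.} Write $g\perp b$ if $N(g)\cap N(b)=\emptyset$, or, equivalently, if $d(g,b)=\ell(g)+\ell(b)$. The set $g^\perp=\{b\in W \mid g\perp b\}$ is the \emph{cone type} of $g^{-1}$, usually denoted $T(g^{-1})$. The fibres of the map $g\mapsto g^\perp$ are the \emph{cone type parts}.

\begin{thm}[{\cite{PaY}, \cite[Thms~1.3 and~1.4]{PrY}}]
\label{thm:cone}
Every cone type part has a smallest element in the weak order. The set $\Gamma$ of these elements is a Garside shadow.
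\end{thm}

Parkinson and Yau obtained the smallest elements, and their closure under suffixes, from a theory of `regular partitions'. They conjectured the closure under joins \cite[Conj~1]{PaY}, which implies \cite[Conj~1]{HNW} on the minimal automaton for reduced words. The only proof of it that we know is that of Przytycki and Yau \cite{PrY}. They first find the smallest elements by repeatedly pushing an edge-path across rank $2$ residues. They then show that the projection onto $\Gamma$ preserves the order, by a further induction and a study of the walls around such a residue.

We replace both steps by the following statement, whose proof involves no residues and no dihedral subgroups.

\begin{prop}
\label{prop:cone}
If $h^\perp\subseteq g^\perp$, then $(g\wedge h)^\perp=g^\perp$.
\end{prop}

The point is to assume an inclusion rather than an equality. A shortest element $g$ of a part then lies below \emph{every} $h$ with $h^\perp\subseteq g^\perp$, and the closure under joins is immediate.

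\medskip

\noindent\textbf{Shi parts.} A wall is \emph{elementary} if no other wall separates it from $\id$. Let $\E$ be the set of elementary walls, and let $\E(g)=\E\cap N(g)$. The \emph{Shi parts} are the fibres of the map $g\mapsto\E(g)$, that is, the vertex sets of the components of $X^1\setminus\bigcup\E$.

\begin{thm}[{\cite[Thm~1.1]{DFHM}, \cite[Thms~1.1 and~1.2]{PrY}}]
\label{thm:Shi}
Every Shi part has a smallest element in the weak order. The set $M$ of these elements is a Garside shadow.
\end{thm}

For affine $W$, the smallest elements were found by Shi \cite{Shi}. The proof in \cite{PrY} has the same two steps as above. Dyer, Fishel, Hohlweg and Mark \cite{DFHM} use posets of `short inversions', and they also treat the extended Shi arrangements, which we do not consider. We prove directly the following analogue of Proposition~\ref{prop:cone}, which can also be read off from their results.

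\begin{prop}
\label{prop:Shi}
If $\E(g)\subseteq\E(h)$, then $\E(g\wedge h)=\E(g)$.
\end{prop}

Here, like \cite{PrY}, we need the `bipodality' of $\E$, due to Dyer and Hohlweg \cite{DH}. It is quoted in \cite{PrY}, and we include a proof.

\medskip

Section~\ref{sec:meets} contains two lemmas on meets. We treat cone type parts in Section~\ref{sec:cone} and, independently, Shi parts in Section~\ref{sec:Shi}.

\section{Meets}
\label{sec:meets}

The first lemma is formal. For its first half compare \cite[\S2.1]{RT}. Condition~(b) comes from the regular partitions of \cite{PaY}, where it serves the same purpose.

\begin{lemma}
\label{lem:formal}
Let $\Sigma$ be an order-preserving map from $W$ to a family of sets ordered by inclusion. Suppose that
\begin{itemize}
\item[(a)] if $\Sigma(g)\subseteq\Sigma(h)$, then $\Sigma(g\wedge h)=\Sigma(g)$, and
\item[(b)] for $s\in S$ we have $\Sigma(s)\neq\Sigma(\id)$, and for $s\not\preceq g$ the set $\Sigma(sg)$ depends only on $s$ and $\Sigma(g)$.
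\end{itemize}
Then every fibre of $\Sigma$ has a smallest element, and the set $G$ of these elements is a Garside shadow.
\end{lemma}

\begin{proof}
Let $g$ have minimal length in its fibre. If $\Sigma(g)\subseteq\Sigma(h)$, then $g\wedge h$ lies in this fibre by~(a), and so it equals $g$. Thus
\begin{equation}
\label{eq:below}
\Sigma(g)\subseteq\Sigma(h)\ \Longrightarrow\ g\preceq h.
\end{equation}
In particular, $g$ is the smallest element of its fibre. Write $h_0$ for the smallest element of the fibre of $h$. If $h$ is the join of $g,g'\in G$, then $\Sigma(g),\Sigma(g')\subseteq\Sigma(h)=\Sigma(h_0)$. By~\eqref{eq:below} we have $g,g'\preceq h_0\preceq h$, whence $h=h_0\in G$.

We have $S\subseteq G$ by~(b), since only $\id$ lies strictly below a generator. For suffixes, it is enough to remove one letter, so let $sh\in G$ with $s\not\preceq h$. By~(b), $sh_0$ lies in the fibre of $sh$. Hence $\ell(h_0)\geq\ell(h)$, and $h=h_0\in G$.
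\end{proof}

Since $\W_s$ is the only wall separating $s\in S$ from $\id$, we have
\begin{equation}
\label{eq:N}
N(sg)=sN(g)\,\triangle\,\{\W_s\}.
\end{equation}

\begin{lemma}
\label{lem:meet}
If $N(b)\cap N(g)=N(b)\cap N(h)$, then this set is contained in $N(g\wedge h)$.
\end{lemma}

\begin{proof}
We use induction on $\ell(b)$. Let $\W$ belong to the set, and choose $s\in S$ with $s\preceq b$. If $\W=\W_s$, then $s\preceq g,h$, and so $s\preceq g\wedge h$, as required.

Otherwise, by~\eqref{eq:N}, the sets $N(sb)\cap N(sg)$ and $N(sb)\cap N(sh)$ are equal and contain $s\W$. By induction, $s\W\in N(sg\wedge sh)$. Since $\W_s\in N(b)$, the elements $g,h$ lie in the same half-space of $\W_s$. Both half-spaces of $\W_s$ are closed under meets, and by~\eqref{eq:N} multiplication by $s$ is an order isomorphism between them. Therefore $sg\wedge sh=s(g\wedge h)$, and $\W\in N(g\wedge h)$.
\end{proof}

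When the set is a single wall, Lemma~\ref{lem:meet} recovers \cite[Thm~1]{Yau}, which is proved there by modifying edge-paths.

\section{Cone type parts}
\label{sec:cone}

Recall the folding inequality:
\begin{equation}
\label{eq:fold}
\text{if $\W_r$ separates $g$ from $b$, then } d(g,rb)<d(g,b).
\end{equation}
To see it, take a geodesic from $g$ to $b$, delete the edge crossing $\W_r$, and apply $r$ to everything after that edge.

The element $b$ below is a `witness' in the sense of \cite{Yau}, see also \cite[Thm~2.6]{PaY}.

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Let $p=g\wedge h$. Clearly $g^\perp\subseteq p^\perp$. Suppose that the inclusion is strict, and choose $b\in p^\perp\setminus g^\perp$ of minimal length. The penultimate vertex of a geodesic from $\id$ to $b$ lies in $p^\perp$, hence in $g^\perp$. Thus $N(b)\cap N(g)$ is a single wall.

We have $b\perp p$ and, by hypothesis, $b\not\perp h$. So a geodesic from $p$ to $h$ has consecutive vertices $y\prec ry$, with $r$ a reflection, such that
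\[
b\perp y\qquad\text{and}\qquad N(b)\cap N(ry)=\{\W_r\}.
\]
If $N(b)\cap N(g)=\{\W_r\}$, then Lemma~\ref{lem:meet} gives $\W_r\in N(g\wedge ry)\subseteq N(p)$, which contradicts $b\perp p$. Hence $\W_r$ separates $b$ from both $\id$ and $g$. By~\eqref{eq:fold} we have $\ell(rb)\leq\ell(b)-1$, and so
\[
\ell(y)+\ell(b)=d(y,b)=d(ry,rb)\leq\ell(ry)+\ell(rb)\leq\ell(y)+\ell(b).
\]
Equality holds throughout, so $\ell(rb)=\ell(b)-1$ and $rb\perp ry$. Since $p\preceq ry$, we get $rb\perp p$, and then $rb\perp g$ by the minimality of $b$. Using~\eqref{eq:fold} again,
\[
d(g,b)\geq d(g,rb)+1=\ell(g)+\ell(rb)+1=\ell(g)+\ell(b).
\]
This means that $b\in g^\perp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Apply Lemma~\ref{lem:formal} to $\Sigma(g)=W\setminus g^\perp$. Condition~(a) is Proposition~\ref{prop:cone}. For~(b), we have $s\in\Sigma(s)\setminus\Sigma(\id)$, and for $s\not\preceq g$ formula~\eqref{eq:N} gives $(sg)^\perp=\{b \mid s\not\preceq b,\ sb\in g^\perp\}$.
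\end{proof}

\section{Shi parts}
\label{sec:Shi}

Let $\Phi$ be the standard root system of $W$, with invariant form $(\cdot,\cdot)$ and reflections $s_\alpha\beta=\beta-2(\alpha,\beta)\alpha$ \cite[Ch~4]{BB}. The \emph{sign of $\alpha\in\Phi$ at $g\in W$} is the sign of $g^{-1}\alpha$. When no vertex is named, we mean the sign at $\id$. A root that is a nonnegative combination of roots of one sign at $g$ has that sign at $g$. We identify each wall with its positive root, so that $N(g)$ consists of the positive roots that are negative at $g$.

A root $\beta$ \emph{dominates} a root $\delta\neq\beta$ if $\delta$ is negative wherever $\beta$ is. This relation is $W$-invariant, and a positive root is elementary exactly when it dominates no positive root. We use three standard facts.

\begin{itemize}
\item[(R1)] For distinct roots $\beta,\delta$, we have $(\beta,\delta)\geq1$ if and only if one of them dominates the other \cite[\S2]{BH}, \cite[\S3]{Fu}. If $|(\beta,\delta)|<1$, then $\langle s_\beta,s_\delta\rangle$ is finite \cite[\S4.5]{BB}.
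\item[(R2)] A finite subgroup of a Coxeter group is conjugate into a finite standard parabolic subgroup \cite[\S4.5]{BB}.
\item[(R3)] A subgroup $W'$ generated by reflections is a Coxeter group with root system $\Phi'=\{\alpha\in\Phi\mid s_\alpha\in W'\}$. For each $w\in W$, the roots of $\Phi'$ positive at $w$ form a positive system, and $W'$ permutes the corresponding simple systems transitively. Distinct roots $\alpha,\gamma$ of a simple system have product $-\cos(\pi/n)$ if $s_\alpha s_\gamma$ has finite order $n$, and product $\leq-1$ otherwise. If $k$ reflections generate $W'$, then its rank is at most $k$. See \cite{Deo} and \cite{Dy90}, in particular \cite[Cor~3.11]{Dy90}.
\end{itemize}

The roots in a plane $\Pi$ spanned by two roots form the root system of a dihedral group. We call its two simple roots at $\id$ the \emph{extreme} roots of $\Pi$. They span the extreme rays of the cone generated by the positive roots in $\Pi$.

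\begin{lemma}[Bipodality, {\cite[Thm~4.18]{DH}}]
\label{lem:bipodal}
If $\Pi$ contains an elementary root that is not extreme, then both extreme roots of $\Pi$ are elementary.
\end{lemma}

We prove the lemma at the end of the section. The next argument is suggested by Reading's cutting of walls into `shards' \cite{Rea}.

\begin{proof}[Proof of Proposition~\ref{prop:Shi}]
Let $p=g\wedge h$, and suppose that $\E(p)\neq\E(g)$. Let $\beta$ be the first elementary wall crossed by a geodesic from $p$ to $g$, say along the edge $x\prec x'$. By hypothesis, a geodesic from $p$ to $h$ also crosses $\beta$, say along $y\prec y'$.

The wall $\beta$ lies in $N(s_\beta)$, $N(x')$ and $N(y')$, but not in $N(x'\wedge y')=N(p)$. By Lemma~\ref{lem:meet}, some $\sigma\in N(s_\beta)$ separates $x'$ from $y'$. Note that $\sigma\neq\beta$. The positive roots $\sigma$ and $-s_\beta\sigma$ add up to a multiple of $\beta$, so $\beta$ is not extreme in the plane spanned by $\beta$ and $\sigma$. Since $\beta\in N(x')$, one of the extreme roots of this plane, say $\alpha$, lies in $N(x')$. It is elementary by Lemma~\ref{lem:bipodal}, and so $\alpha\in N(p)$ by the choice of $\beta$.

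Thus $\alpha$ and $\beta$ are negative at $x',y'$, while $\alpha$ and $-\beta$ are negative at $x,y$. One of $\pm\sigma$ is a nonnegative combination of $\alpha,\beta$ or of $\alpha,-\beta$. Hence $\sigma$ has equal signs at $x',y'$ or at $x,y$. But $\sigma$ separates both pairs, since $\sigma\neq\beta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Shi}]
Apply Lemma~\ref{lem:formal} to $\Sigma(g)=\E(g)$. Condition~(a) is Proposition~\ref{prop:Shi}. Condition~(b) follows from $\E(s)=\{\W_s\}$ and the rule of \cite{BH} that $\E(sg)=\E\cap(s\E(g)\cup\{\W_s\})$ for $s\not\preceq g$. To deduce this rule from~\eqref{eq:N}, suppose that a wall $\U$ separates $\id$ from $\W\in N(g)$. Then $\U\in N(g)$, so $\U\neq\W_s$, and thus $s\U$ separates $\id$ from $s\W$.
\end{proof}

It remains to prove bipodality. Step~1 below is a simple case of known monotonicity properties of dominance, see \cite{DH,Dy22}. In Step~3, the passage to rank~$3$ and the use of the roots $\eps$ and $s_\eps\gamma$ follow Osajda and Przytycki \cite[Lem~3.2]{OP}; the first two steps shorten their case analysis. For bipodality in a CAT(0) setting, see \cite{KT}.

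\begin{proof}[Proof of Lemma~\ref{lem:bipodal}]
\emph{Step 1. If $\beta$ is elementary, $\sigma$ and $\beta'=s_\sigma\beta$ are positive roots, and $(\sigma,\beta)>0$, then $\beta'$ is elementary.}

Suppose that $\beta'$ dominates a positive root $\delta$. Then $\beta$ dominates $\delta'=s_\sigma\delta$, which must therefore be negative. Hence $\delta\neq\beta$, and both $\beta-\beta'$ and $\delta-\delta'$ are positive multiples of $\sigma$. Wherever $\beta$ is negative, either $\beta'$ is negative, or both $\sigma$ and $\delta'$ are. In either case $\delta$ is negative there. So $\beta$ dominates $\delta$, a contradiction.

\smallskip

\emph{Step 2. Reduction to one root.} Let $\alpha,\gamma$ be the extreme roots of $\Pi$, let $D=\langle s_\alpha,s_\gamma\rangle$, and let $\beta\in\Pi$ be elementary and not extreme. Suppose for a contradiction that $\alpha$ dominates a positive root $\delta$.

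Lowering $\beta$ by $s_\alpha$ and $s_\gamma$, we reach an extreme root, and by Step~1 all roots on the way are elementary. So we reach $\gamma$, and we can assume that $\beta$ is the preceding root:
\[
\beta=s_\alpha\gamma=\gamma+2c\alpha,\qquad c=-(\alpha,\gamma)>0.
\]
Then $(\alpha,\beta)=c$ and $(\gamma,\beta)=1-2c^2$. Since $\beta$ is elementary, (R1) gives
\begin{equation}
\label{eq:small}
(\eta,\beta)<1\quad\text{whenever $\eta\in N(w)$ and $\beta\notin N(w)$ for some $w\in W$.}
\end{equation}
Taking $\eta=\alpha$ and $w=s_\alpha$, we get $c<1$. If $c=\frac12$, then $\alpha=s_\gamma\beta$ is elementary by Step~1. Thus $c=\cos(\pi/m)$ with $4\leq m<\infty$, and $2c^2\geq1$.

\smallskip

\emph{Step 3. Rank $3$.} The form is positive definite on $\Pi$ and $(\alpha,\delta)\geq1$. Hence $\delta\notin\Pi$, and $W'=\langle s_\alpha,s_\gamma,s_\delta\rangle$ is infinite, of rank~$3$. By (R2), some simple system of $W'$ has two roots spanning $\Pi$. Translating by an element of $D$, we can take it to be $\{\alpha,\gamma,\eps\}$. Fix $w\in W$ at which these three roots are positive, so that $\beta\notin N(w)$.

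A root of $W'$ outside $\Pi$ has constant sign on $Dw$, namely the sign of its $\eps$-coordinate. Since $\alpha$ is negative at $s_\alpha w$, the root $\delta$ is negative on $Dw$. So the positive root $\delta$ is a nonpositive combination of $\alpha,\gamma,\eps$, which forces $-\eps\in N(w)$. Put $u=-(\eps,\alpha)$ and $v=-(\eps,\gamma)$; each is either $0$ or at least $\frac12$. By~\eqref{eq:small} for $\eta=-\eps$, we have $2cu+v<1$, and in particular $u<c$.

Suppose first that $v>c$. Then $u=0$. Thus $\delta\neq-\eps$, and so $\delta$ is also a nonpositive combination of the simple system $s_\eps\{\alpha,\gamma,\eps\}=\{\alpha,s_\eps\gamma,-\eps\}$. Since $\delta,\alpha,-\eps$ are positive, so is $\eta=-s_\eps\gamma=-\gamma-2v\eps$. Then $\eta\in N(w)$ and $(\eta,\beta)=2c^2-1+2v^2>1$, contradicting~\eqref{eq:small}.

Suppose now that $v\leq c$. Then all entries of the Coxeter matrix of $W'$ are at most $m$. By (R1) and (R2), two roots of $W'$ with product $<1$ therefore have product $\leq c$. This applies to $\delta,\beta$ by~\eqref{eq:small}. It also applies to $\delta,-\gamma$, since their signs at $\id$ and at $s_\gamma w$ show that neither dominates the other. But
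\[
(\delta,\beta)+(\delta,-\gamma)=2c(\delta,\alpha)\geq2c,
\]
so both products equal $c$. Then $\eta=s_\delta\gamma=\gamma+2c\delta$ is positive and has negative $\eps$-coordinate, so $\eta\in N(w)$. As $(\eta,\beta)=1-2c^2+2c^2=1$, this contradicts~\eqref{eq:small}.
\end{proof}

\end{document}
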